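\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\F{\mathbb F}\def\A{\mathbb A}\def\FF{\mathcal F}\def\uu{\mathfrak u}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\Vol{\mathrm{Vol}}
\def\Aut{\mathrm{Aut}}\def\Disc{\mathrm{Disc}}\def\Lie{\operatorname{Lie}}
\def\rk{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Bhargava's theorems on\\ squarefree values of invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bhargava's criterion for an invariant polynomial to take squarefree values with the expected density. We also reprove its applications to number fields of degree at most five and to seven classical discriminants. Each of the seven representations is regarded as a space of inhomogeneous polynomials. The single substitution $v(z)\mapsto p^{-2}v(\alpha+pz)$ then replaces the separate analyses of the discriminants modulo $p^2$.
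\end{abstract}

\section{Introduction}

This article gives a short proof of the main results of Bhargava's paper \cite{Bh}. Write $B_N=[-N,N]^m$. A polynomial $f\in\Z[x_1,\dots,x_m]$ without repeated factors is expected to satisfy
\begin{equation}\label{density}
\lim_{N\to\infty}\frac{\#\{v\in\Z^m\cap B_N: f(v)\text{ is squarefree}\}}{(2N+1)^m}=\prod_p\Bigl(1-\frac{c_p}{p^{2m}}\Bigr),
\end{equation}
where $c_p$ counts the zeros of $f$ in $(\Z/p^2\Z)^m$. Cases of low degree are due to Hooley \cite{Ho} and Greaves \cite{Gre}, and Granville \cite{Gra} and Poonen \cite{Po} derived versions of \eqref{density} from the $abc$ conjecture. Bhargava proved \eqref{density} unconditionally for certain discriminants of degree as large as $60$. He deduced it from a list of axioms (Theorem~\ref{criterion} below), which were then checked one representation at a time. We reprove the criterion and its applications, starting from the same counts of orbits.

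\subsection{Number fields having squarefree discriminant}

The principal application is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Bh}}]\label{sqf}
Let $n\in\{3,4,5\}$ and $r_2(S_n)=\#\{\sigma\in S_n:\sigma^2=1\}$. Among the isomorphism classes of number fields of degree $n$ with $|\Disc|<X$, those with squarefree discriminant and those with fundamental discriminant number, respectively,
\[
\frac{r_2(S_n)}{3\,n!\,\zeta(2)}X+o(X)\qquad\text{and}\qquad\frac{r_2(S_n)}{2\,n!\,\zeta(2)}X+o(X).
\]
\end{theorem}

This is a special case of a count with infinitely many local conditions. For each place $\nu$ of $\Q$, fix a set $\Sigma_\nu$ of isomorphism classes of \'etale $\Q_\nu$-algebras of degree $n$. The collection is \emph{acceptable} if, for all large $p$, the set $\Sigma_p$ contains every algebra whose discriminant is not divisible by $p^2$.

\begin{theorem}[{\cite[Theorem 1.3]{Bh}}]\label{fields}
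Let $2\le n\le5$ and let $\Sigma$ be acceptable. Let $N_{n,\Sigma}(X)$ count the $S_n$-fields $L$ of degree $n$ with $|\Disc(L)|\le X$ and $L\otimes\Q_\nu\in\Sigma_\nu$ for all $\nu$, quadratic fields having weight $\frac12$. Then
\[
\lim_{X\to\infty}\frac{N_{n,\Sigma}(X)}X=\Bigl(\sum_{K\in\Sigma_\infty}\frac1{2\,\#\Aut(K)}\Bigr)\prod_p\Bigl(\sum_{K\in\Sigma_p}\frac{1-1/p}{\Disc_p(K)\,\#\Aut(K)}\Bigr).
\]
\end{theorem}

\subsection{Squarefree values of seven discriminants}

Let $f_3,f_4,f_5$ be the discriminants on the spaces that parametrize rings of rank $3,4,5$. Let $g_2,\dots,g_5$ be the discriminants of genus one models of degree $2,\dots,5$. All are primitive integer polynomials, and the spaces are listed in \S\ref{spaces}. Put
\[
Z_3=\zeta(2),\qquad Z_4=\zeta(2)^2\zeta(3),\qquad Z_5=\zeta(2)^2\zeta(3)^2\zeta(4)^2\zeta(5).
\]

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{Bh}}]\label{seven}
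Each of $f_3,f_4,f_5,g_2,g_3,g_4,g_5$ is irreducible over $\C$ and satisfies \eqref{density}. For $f_n$ the density equals $\frac23\zeta(2)^{-1}Z_n^{-1}$.
\end{theorem}

The factor $Z_n^{-1}$ is missing from the value printed in \cite{Bh}. For instance, only $3/8$ of binary cubic forms have discriminant not divisible by $4$, and $3/8<\frac23\zeta(2)^{-1}$.

\subsection{Method of proof}

The overall strategy is Bhargava's. When $p^2\mid f(v)$, one moves $v$ by a rational symmetry to an integral point that either has smaller discriminant or lies, modulo $p$, on a subvariety of codimension two. In \cite[\S\S4--5]{Bh} and \cite{BS3,BS4,BS5}, the symmetry is found and its fibres are bounded separately in each representation. The recent treatments of Bhargava, Shankar and Wang \cite{BSW1,BSW2} carry these techniques over to global fields. Our proof is shorter in three respects.

First, the elements of all seven representations are polynomials $v(z)$, and Bhargava's transformations are all the dilation $v(z)\mapsto p^{-2}v(\alpha+pz)$ at a double point $\alpha$ modulo $p$. We read off $\alpha$ from the gradient of $f$, as in classical projective duality \cite[Chapter 1]{GKZ}; Poonen and Stoll \cite{PS} prove a sharper local result for hypersurfaces. One tangent space calculation then bounds the fibres. We never expand a discriminant, classify degenerate orbits, or count subrings.

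Second, the quantitative form \cite[Theorem 3.3]{Bh} of Ekedahl's sieve \cite{Ek} follows in a few lines from Noether normalization, with no induction. This argument may well be folklore.

Third, for $g_2$ we follow \cite{Bh} in using Wood's embedding \cite{Wo} of binary quartics into pairs of conics, but we bound its fibres by compactness. The bound from \cite{BS2} used in \cite{Bh} rests on theorems about cubic Thue equations.

Section 2 states the criterion, and Section 3 proves it. Section 4 treats the seven discriminants, and Section 5 counts fields. The results we quote are stated in \S\ref{inputs} and at the start of Section 5. None of them is a sieve or uniformity estimate.

\section{A criterion for squarefree values of invariant polynomials}

Let $f\in\Z[x_1,\dots,x_m]$ have no repeated factor over $\Q$, and let $\Gamma\subset\GL_m(\Z)$ be a group preserving $f$ up to sign. Orbits are $\Gamma$-orbits unless another group is named. A \emph{region} is a subset of $\R^m$ whose boundary has measure zero. Consider two conditions.

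\begin{enumerate}
\item[\bf A.] There is an invariant subset of $\Z^m$ of density one, whose points are called \emph{generic}. There is a continuous invariant height $H:\R^m\to\R_{\ge0}$, homogeneous of degree $m$. There is a region $\FF\subset\{H<1\}$ of finite volume whose $\Gamma$-translates cover $\{H<1\}$ up to a null set. For each $N$, the dilate $N\FF$ contains exactly one point of each generic orbit with $H<N^m$, and the number of these orbits is $\Vol(\FF)N^m+o(N^m)$.

\item[\bf B.] There are $\eta>0$ and finitely many invariant closed subschemes $Y_k\subset\A^m_\Z$, of codimension at least $k\ge0$, with the following property. To each prime $p$ and each generic $v$ with $p^2\mid f(v)$ one can assign an index $k$ and a generic point $w$ so that:
\begin{enumerate}
\item[(i)] $H(w)=p^{-a}H(v)$ for some real $a\ge0$ with $a+k\ge1+\eta$;
\item[(ii)] $w\bmod p$ lies in $Y_k(\F_p)$;
\item[(iii)] for given $p$ and $k$, each orbit of $w$ arises from $O(1)$ orbits of $v$. For $k\ge1$ this remains true when $p$ and $v$ vary subject to $p>\sqrt N$ and $H(v)<N^m$. The bounds are independent of $p$ and $N$.
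\end{enumerate}
\end{enumerate}

Let $W_M$ be the set of $v\in\Z^m$ such that $p^2\mid f(v)$ for some prime $p>M$. Let $S\subset\Z^m$ be defined by conditions $v\in S_p$ for all $p$. Here each $S_p\subset\Z_p^m$ is open and closed, and for large $p$ it contains every $v$ with $p^2\nmid f(v)$. Write $\mu_p$ for Haar probability measure on $\Z_p^m$.

\begin{theorem}[{\cite[Theorem 2.1 and Remark 2.2]{Bh}}]\label{criterion}
Conditions {\rm A} and {\rm B} imply
\begin{equation}\label{tail}
\lim_{M\to\infty}\limsup_{N\to\infty}N^{-m}\,\#(W_M\cap B_N)=0.
\end{equation}
Condition {\rm A} and \eqref{tail} imply that, for every region $\Omega$ that is bounded or contained in $\FF$,
\begin{equation}\label{count}
\#\{v\in S\cap N\Omega\text{ generic}\}=\Vol(\Omega)\prod_p\mu_p(S_p)\cdot N^m+o(N^m).
\end{equation}
In particular, taking $\Omega=B_1$, they imply \eqref{density}.
\end{theorem}

\begin{remark}
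To compare with \cite[\S2]{Bh}, take $\Gamma=G^1(\Z)$ and $H=|I|^{m/d}$. Condition A follows from Conditions 1, 3, 4 and the case $S=V(\Z)$ of Condition 5. Condition B is Condition 6, with $a$ rescaled by $m/d$. We do not need Condition 2 or the counts with congruence conditions.

We have made explicit three conventions used in the proofs of \cite[\S3]{Bh}: $f$ has no repeated factor, $\FF$ has null boundary, and for $k\ge1$ the multiplicity in (iii) is taken over all large primes together (see the proof of Lemma 3.7 there).
\end{remark}

\section{The squarefree sieve}

\subsection{Lattice points lying on a subscheme modulo a large prime}

\begin{lemma}\label{ekedahl}
Let $Y\subset\A^m_\Z$ be a closed subscheme such that $Y_\Q$ has codimension at least $k\ge2$. For $M,N\ge2$, the number of $v\in\Z^m\cap B_N$ lying on $Y$ modulo some prime $p>M$ is
\[
O_Y\Bigl(\frac{N^m}{M^{k-1}\log M}+N^{m-k+1}\Bigr).
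\]
\end{lemma}

\begin{proof}
We may assume that $M$ is large, and hence that $Y_\Q$ is nonempty. Put $x'=(x_1,\dots,x_{m-k})$. By Noether normalization, after a change of variables in $\GL_m(\Z)$, the ideal of $Y$ contains for each $j>m-k$ a polynomial $P_j(x',x_j)$ whose leading coefficient in $x_j$ is a nonzero integer. Thus for $p>M$, a choice of $x'$ leaves $O(1)$ residues modulo $p$ for each $x_j$.

In particular $\#Y(\F_p)=O(p^{m-k})$, so a prime $p\le N$ contributes $O(N^m/p^k)$ points. Summing gives the first term.

Now consider $p>N$. There are $O(N^{m-k})$ points at which every $P_j$ vanishes. For the other points, choose $j$, $x'$ and $x_j$ with $P_j(x',x_j)\ne0$, in $O(N^{m-k+1})$ ways. This nonzero integer has size $N^{O(1)}$, so it has $O(1)$ prime factors $p>N$. Each such $p$ leaves $O(1)$ values in $[-N,N]$ for each remaining coordinate.
\end{proof}

\begin{lemma}\label{small}
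The number of $v\in\Z^m\cap B_N$ with $p^2\mid f(v)$ for some prime $M<p\le N$ is $O(N^m/M+N^m/\log N)$.
\end{lemma}

\begin{proof}
The locus $f=df=0$ has codimension at least two over $\Q$, so Lemma~\ref{ekedahl} handles the points where $df\equiv0\pmod p$. At the others, some $\partial f/\partial x_i$ is a unit modulo $p$. Once the other coordinates are fixed, Hensel's lemma leaves at most $\deg f$ classes for $x_i$ modulo $p^2$. It remains to sum $O(N^{m-1}(N/p^2+1))$ over $M<p\le N$.
\end{proof}

\subsection{Boxes and fundamental domains}

Assume Condition A, and fix $R$ such that $H<R^m$ on $B_1$.

\begin{lemma}\label{transfer}
For each $\epsilon>0$ there is a constant $C$ such that, for all large $N$:
\begin{enumerate}
\item[\rm(a)] at most $\epsilon N^m$ generic points of $N\FF$ lie outside $B_{CN}$;
\item[\rm(b)] every invariant set $E\subset\Z^m$ satisfies $\#(E\cap B_N)\le C\,\#(E\cap RN\FF)+\epsilon N^m$.
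\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $C$ with $\Vol(\FF\setminus B_C)<\epsilon$. The bounded region $N(\FF\cap B_C)$ contains $\Vol(\FF\cap B_C)N^m+o(N^m)$ generic points. Subtract this from the count in Condition A.

(b) Finitely many translates $\gamma R\FF$ cover $B_1$ apart from a region of volume less than $\epsilon$. Each $\gamma RN\FF$ contains as many points of $E$ as $RN\FF$ does.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}

By Lemmas \ref{small} and \ref{transfer}(b), for \eqref{tail} it suffices to show that $W_N$ contains $o(N^m)$ generic orbits with $H<(RN)^m$. By Condition A, only finitely many generic orbits have $H=0$, and the number with $0<H<X$ is $O(X)$ for all $X>0$. For each orbit of positive height to be counted, choose a representative $v$ and a prime $p>N$ with $p^2\mid f(v)$, and apply Condition B.

If $k=0$, then $H(w)\ll N^m/p^{1+\eta}$. Summing over $p>N$ gives $O(N^{m-\eta})$ orbits.

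If $k=1$, then $H(w)\ll N^{m-\eta}$, which gives the same bound.

If $k\ge2$, the representative of $w$ in $RN\FF$ lies on $Y_k$ modulo $p$. By Lemmas \ref{transfer}(a) and \ref{ekedahl}, there are at most $\epsilon(RN)^m+O_\epsilon(N^{m-1})$ such points, for every $\epsilon>0$. This proves \eqref{tail}.

For \eqref{count}, Lemma~\ref{transfer}(a) reduces us to bounded $\Omega$, where nongeneric points are negligible. The conditions at primes $p\le M$ select $\Vol(\Omega)\prod_{p\le M}\mu_p(S_p)N^m+o(N^m)$ points of $N\Omega$. For large $M$, the other conditions remove only points of $W_M$. Let $N$ and then $M$ tend to infinity. \qed

\section{The density of squarefree values of the seven discriminants}

\subsection{The representations as spaces of polynomials}\label{spaces}

In each case an element of the lattice $V\cong\Z^m$ is a tuple $(A_0,\dots,A_{e-1})$ of integral forms in $b$ variables, and $G=\SL_e\times\SL_b$. Let $T$ be an $r\times b$ matrix, with $r=1$ for ordinary forms and $r=2$ for alternating bilinear forms. We regard the tuple as the function $v(x,T)=\sum x_iA_i(T)$, with the action $(gv)(x,T)=v(xg',Tg'')$ for $g=(g',g'')$.

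Now set $x=(1,s)$ and $T=(1_r\mid y)$. Then $v$ becomes a polynomial in the $\ell=e-1+r(b-r)$ variables $z=(s,y)$. Write $v=\sum v_j$ and $V=\bigoplus V_j$ for the decomposition by degree in $z$. The piece $V_0$ consists of the constants, and $V_1$ of all linear forms.

\begin{center}
\begin{tabular}{c|l|c|c|c|c|l|c}
$f$&$V$&$(e,b)$&$m$&$\deg f$&$\ell$&$\rk V_0,\rk V_1,\dots$&$a$\\\hline
$f_3$&cubic forms&$(1,2)$&4&4&1&$1,1,1,1$&2\\
$f_4$&pairs of quadratic forms&$(2,3)$&12&12&3&$1,3,5,3$&2\\
$f_5$&4-tuples of alternating forms&$(4,5)$&40&40&9&$1,9,21,9$&2\\\hline
$g_3$&cubic forms&$(1,3)$&10&12&2&$1,2,3,4$&0\\
$g_4$&pairs of quadratic forms&$(2,4)$&20&24&4&$1,4,9,6$&0\\
$g_5$&5-tuples of alternating forms&$(5,5)$&50&60&10&$1,10,27,12$&0\\\hline
$g_2$&quartic forms&$(1,2)$&5&6&1&$1,1,1,1,1$&0
\end{tabular}
\end{center}

Divide matrices into blocks of sizes $(1,e-1)$ and $(r,b-r)$. The block upper triangular subgroup $P\subset G$ is smooth and connected of codimension $\ell$. It acts by affine substitutions in $z$, up to constant factors, so it preserves $V_{\le2}$. It contains all translations $v(z)\mapsto v(z+\alpha)$. We have $\Lie G=\Lie P\oplus\uu$, where $\uu$ consists of the lower left blocks.

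Let $\delta_t\in\GL_e\times\GL_b$ be $1$ on the first blocks and $t$ on the second, so that $(\delta_tv)(z)=v(tz)$. Conjugation by $\delta_t$ multiplies $\uu$ by $t$, and hence $\uu V_j\subset V_{j+1}$. Define
\[
D_tv=t^{-2}v(tz)=t^{-2}v_0+t^{-1}v_1+v_2+tv_3+\cdots.
\]
Then $\det D_t=t^{-a}$, with $a$ as in the table. For $t>0$, the map $D_t$ is a positive scalar times an element of $G(\R)$. Since $G$ acts with determinant one, that scalar is $t^{-a/m}$.

\subsection{Invariants and counts of orbits}\label{inputs}

We quote two facts, both of which are also inputs to \cite{Bh}.

\medskip\noindent\emph{Invariant theory} \cite{SK,Fi,BH}. For $f=f_n$ the ring $\C[V]^G$ is $\C[f]$. For $f=g_n$ it is a polynomial ring $\C[c_4,c_6]$, and $f$ is proportional to $c_4^3-c_6^2$. Points with $f\ne0$ are stable. They therefore have finite stabilizers, and $G(\C)$ acts properly on $\{f\ne0\}$ \cite[Corollary 2.5]{MFK}.

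\medskip\noindent\emph{The number of all generic orbits.} Condition A holds for a group $\Gamma\subset\C^\times\cdot G(\C)$ that contains the image of $G(\Z)$ with finite index.
\begin{itemize}
\item For $f_n$, take $H=|f_n|$, and call $v$ generic if its associated algebra of degree $n$ is an $S_n$-field \cite{Da,B4,B5}.
\item For $g_n$, take $H=\max(|c_4|^3,|c_6|^2)^{5/6}$. Generic means irreducible for $n=2$, and strongly irreducible for $n\ge3$, in the sense of \cite{BS2,BS3,BS4,BS5}.\footnote{The count in \cite{BS4} is stated for the components of $V(\R)$ whose curves have real points. Its proof needs only a fundamental set with bounded coefficients in the component. For the remaining pencils, such a set is obtained by changing signs in the diagonal pencils $L^{(0\#)}$ of \cite[\S3.1]{BS4}. The count is used in this generality in \cite[\S5]{Bh} as well.}
\end{itemize}
Generic points have $f\ne0$, and genericity is preserved by $\Q^\times$ and by $\GL_e(\Q)\times\GL_b(\Q)$.

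\medskip
Since $G$ is connected and has no nontrivial characters, every irreducible factor of $f$ is invariant. As $f$ is irreducible in $\C[V]^G$, it is irreducible in $\C[V]$. Also, either $a=0$ or $\deg f=m$, so
\begin{equation}\label{scale}
f(D_tv)=t^{-a}f(v),\qquad H(D_tv)=t^{-a}H(v)\qquad(t>0).
\end{equation}

\subsection{Moving the double point to the origin}

Over any field, call $q\in V_2$ \emph{rigid} if the map $\uu\to V_3$, $u\mapsto u\cdot q$, is injective. The following lemma contains the only computation that depends on the type of form.

\begin{lemma}\label{general}
A general $q\in V_2(\C)$ is a nondegenerate quadratic form and is rigid.
\end{lemma}

\begin{proof}
Both conditions are Zariski open, so we need one example of each. We have $q=Q(y)+\sum s_iL_i(y)$, where the $L_i$ are arbitrary linear forms. This is nondegenerate if the $L_i$ are independent and $Q$ is nondegenerate on their common kernel. For ordinary forms $Q$ is arbitrary. For alternating forms the kernel has dimension $3$ or $2$, and $Q$ may be a $2\times2$ minor of $y$, which has rank $4$. So nondegeneracy can be arranged.

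For a single form of degree $j$, an element $u$ is a linear form $\lambda(y)$, and $u\cdot q=(j-2)\lambda Q$. Thus $q$ is rigid exactly when $(j-2)Q\ne0$. For pairs of quadratic forms, $u=(c,\lambda)$ and $u\cdot q=s_1(cQ+\lambda L_1)$. Thus $q$ is rigid if $L_1\ne0$ and $L_1\nmid Q$. These two tests are valid over any field.

For alternating forms, let $\xi_1,\xi_2,\theta_1,\theta_2,\theta_3$ be the coordinates on $\C^5$. Infinitesimally, $u$ adds $c_iA_0$ to $A_i$ for $i\ge1$, and adds to $\xi_j$ a linear form $u_j$ in the $\theta$'s. Take
\[
q=(\theta_1\wedge\theta_2,\ \ \xi_1\wedge\theta_3,\ \ \xi_2\wedge\theta_3,\ \ \xi_1\wedge\theta_1+\xi_2\wedge\theta_2),
\]
with $A_4=0$ appended if $e=5$. Suppose that $u\cdot q=0$. For $j=1,2$, the equation $c_j\theta_1\wedge\theta_2+u_j\wedge\theta_3=0$ gives $c_j=0$ and $u_j\in\C\theta_3$. Then $c_3\theta_1\wedge\theta_2+u_1\wedge\theta_1+u_2\wedge\theta_2=0$ gives $c_3=u_1=u_2=0$. If $e=5$, the last entry gives $c_4=0$.
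\end{proof}

Call $v\in V$ \emph{$p$-centred} if $p^2\mid v_0$, $p\mid v_1$, and $v_2$ is rigid modulo $p$.

\begin{lemma}\label{centre}
There is a polynomial $h\in\Z[V]$, not divisible by $f$, with the following property. If $p^2\mid f(v)$ and $p\nmid h(v)$, then $v(z+\alpha)$ is $p$-centred for some $\alpha\in\Z^\ell$.
\end{lemma}

\begin{proof}
First, $f$ vanishes on $V_{\ge2}$. Suppose instead that $v\in V_{\ge2}$ has $f(v)\ne0$. As $t\to0$ we have $D_tv\to v_2$, so \eqref{scale} forces $a=0$ and $f(v_2)\ne0$. But then the maps $D_t$ come from $G(\R)$ and fix $v_2$, whose stabilizer is finite. This is a contradiction.

Hence $f$ vanishes on the image of the map $\C^\ell\times V_{\ge2}(\C)\to V(\C)$ given by $(\alpha,v)\mapsto v(z-\alpha)$. At $(0,v)$, the image of its differential is spanned by $V_{\ge2}$ and the derivatives $\partial v/\partial z_i$. When $v_2$ is nondegenerate, this span is the hyperplane $V_{\ge1}$. So the map has Zariski dense image in the irreducible hypersurface $f=0$. Moreover, $df_v$ kills $V_{\ge1}$ for such $v$, and by continuity for all $v\in V_{\ge2}(\C)$.

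Put $\kappa(v)=df_v(1)$, an integer polynomial invariant under translations. Translating the last statement gives
\begin{equation}\label{gradient}
df_v(w)=\kappa(v)\,w(\alpha)\quad\text{for all }w,\qquad\text{whenever }v(z+\alpha)\in V_{\ge2}(\C).
\end{equation}
As $df$ does not vanish identically on the hypersurface, $f\nmid\kappa$. Taking $w=z_i$ recovers the double point as the rational function $\alpha(v)=(df_v(z_i)/\kappa(v))_i$.

Let $\tilde v(z)=v(z+\alpha(v))$, a polynomial with coefficients in $\Z[V][1/\kappa]$. By Lemma~\ref{general}, some maximal minor $\rho(q)$ of the map $u\mapsto u\cdot q$ is a nonzero polynomial. On a dense subset of the hypersurface we have $\tilde v_0=0$, $\tilde v_1=0$ and $\rho(\tilde v_2)\ne0$. By Gauss's lemma, $f$ therefore divides the numerators of $\tilde v_0$ and $\tilde v_1$. It does not divide $h=\kappa^j\rho(\tilde v_2)$, where $j$ is chosen so large that $h\in\kappa\Z[V]$.

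Now let $p^2\mid f(v)$ and $p\nmid h(v)$, so that $p\nmid\kappa(v)$. Choose $\alpha\in\Z^\ell$ congruent to $\alpha(v)$ modulo $p$, and put $v'=v(z+\alpha)$. Then $p$ divides $v'_0$ and $v'_1$, and $v'_2$ is rigid modulo $p$. Expanding $f$ about $v'_{\ge2}$ and using \eqref{gradient}, we obtain
\[
f(v)=f(v')\equiv\kappa(v)\,v'_0\pmod{p^2}.
\]
Thus $p^2\mid v'_0$.
\end{proof}

\subsection{Dilating at the double point}

In this subsection $f\ne g_2$, so that $V=V_{\le3}$. If $v$ is $p$-centred, then $D_pv$ is integral. Its reduction modulo $p$ lies in $V_{\le2}$ and has rigid quadratic part.

\begin{lemma}\label{fibres}
For $w\in V$, the $p$-centred $v$ with $D_pv\in G(\Z)w$ lie in $O(1)$ orbits of $G(\Z)$, uniformly in $p$ and $w$.
\end{lemma}

\begin{proof}
Over $\overline\F_p$, consider the subscheme $\mathcal Z=\{g\in G:gw\in V_{\le2}\}$. It is defined by equations of bounded degree, so it has $O(1)$ irreducible components by B\'ezout's inequality.

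Suppose that $D_pv=\gamma w$, with $v$ $p$-centred and $\gamma\in G(\Z)$. Then $P\gamma\subset\mathcal Z$. For $\pi\in\Lie P$ and $u\in\uu$, the cubic part of $(\pi+u)\cdot\gamma w$ modulo $p$ is $u\cdot v_2$. By rigidity, the tangent space of $\mathcal Z$ at $\gamma$ is therefore that of $P\gamma$. So $P\gamma$ is an irreducible component of $\mathcal Z$, and only $O(1)$ cosets occur.

If $v$ and $v'$ give the same coset, then $D_pv'=\sigma D_pv$ for some $\sigma\in G(\Z)$ whose lower left blocks are divisible by $p$. Then $\delta_p^{-1}\sigma\delta_p$ lies in $G(\Z)$ and takes $v$ to $v'$.
\end{proof}

The lemma also holds for $\Gamma$, since a $\Gamma$-orbit is a union of $O(1)$ orbits of $G(\Z)$.

We can now verify Condition B with $\eta=1$. Let $Y'$ be defined by $f$ and all $h\circ\gamma$ with $\gamma\in\Gamma$. It has codimension at least two. Let $Y''$ be defined by the integer polynomials vanishing on $G(\C)V_{\le2}(\C)$. Since $P$ preserves $V_{\le2}$, its codimension is at least $k_0=\rk V_3-\ell$. Both subschemes are invariant. Computing $\det D_t$ gives $a=2+\ell-\rk V_3$, that is,
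\[
a+k_0=2.
\]
Put $Y_0=\A^m_\Z$. Put $Y_2=Y'$ for $f_n$, and $Y_2=Y'\cup Y''$ for $g_n$.

Let $v$ be generic with $p^2\mid f(v)$. If $v$ lies on $Y'$ modulo $p$, take $w=v$ and $k=2$. Otherwise, by Lemma~\ref{centre}, the orbit of $v$ contains a $p$-centred point $v'$, and we take $w=D_pv'$ and $k=k_0$. Then (i) follows from \eqref{scale}, and (ii) holds by construction. Lemma~\ref{fibres} gives (iii) for fixed $p$. Finally, suppose that $k=2$ and $H(v)<N^m$. Then $p$ divides the nonzero integer $|f(w)|=|f(v)|\ll N^{\deg f}$, so the orbit of $w$ allows only $O(1)$ primes $p>\sqrt N$.

By Theorem~\ref{criterion}, the six polynomials other than $g_2$ satisfy \eqref{density}, \eqref{tail} and \eqref{count}.

\subsection{Binary quartic forms}

Here $G=\SL_2\times\SL_3$ denotes the group attached to $f_4$. For $F=\sum_{i=0}^4F_iz^i$, define the pair of conics $\phi(F)=(Q_F,A)$ by
\[
Q_F=F_0+F_1y_1+F_2y_1^2+F_3y_1y_2+F_4y_2^2,\qquad A=y_2-y_1^2.
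\]
Since $Q_F(z,z^2)=F(z)$, the conics meet at the roots of $F$ in $\mathbb P^1$. So $f_4(\phi(F))\ne0$ when $g_2(F)\ne0$, and $\phi(F)$ is generic when $F$ has Galois group $S_4$.

The substitution $(y_1,y_2)\mapsto(y_1+\alpha,\,y_2+2\alpha y_1+\alpha^2)$ fixes $A$ and takes $Q_F$ to $Q_{F(z+\alpha)}$ modulo $A$. Thus integer translation of $F$ preserves the $G(\Z)$-orbit of $\phi(F)$. If $F$ is $p$-centred, then $p\nmid F_2$, and $\phi(F)$ is $p$-centred by the test in the proof of Lemma~\ref{general}, with $L_1=y_2$.

By Lemma~\ref{small}, to prove \eqref{tail} we need $\#(W_N\cap B_N)=o(N^5)$. Hilbert irreducibility lets us discard the $F$ whose Galois group is not $S_4$. Lemma~\ref{ekedahl} lets us discard those for which $g_2(F)$ and $h(F)$ share a prime $p>N$. We also discard those with $|g_2(F)|<\epsilon N^6$, whose limiting proportion tends to zero with $\epsilon$.

For each remaining $F$, Lemma~\ref{centre} shows that $\phi(F)$ is equivalent to a generic $p$-centred point for some $p>N$. Also $f_4(\phi(F))\ll N^6$, because $f_4$ has degree $6$ in each conic. By \eqref{scale}, Lemma~\ref{fibres} and Condition A for $f_4$, the number of $G(\Z)$-orbits so obtained is
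\[
\ll\sum_{p>N}\frac{N^6}{p^2}\ll\frac{N^5}{\log N}.
\]

It remains to show that each orbit comes from $O_\epsilon(1)$ of these forms. Suppose that $\phi(F)$ and $\phi(F')$ are equivalent. Then
\[
Q_{F'}=\alpha\,\gamma Q_F+\beta\,\gamma A,\qquad A=\alpha'\,\gamma Q_F+\beta'\,\gamma A,
\]
with $\gamma\in\SL_3(\Z)$ and integers satisfying $\alpha\beta'-\alpha'\beta=1$. Replacing $(\beta,\alpha')$ by $(\beta/N,N\alpha')$ gives an element of $G(\R)$ taking $\phi(F/N)$ to $\phi(F'/N)$. These two points lie in a compact subset of $\{f_4\ne0\}$ that depends only on $\epsilon$. By properness, $\gamma$ and $N\alpha'$ are $O_\epsilon(1)$.

For large $N$ it follows that $\alpha'=0$ and $\alpha=\beta'=\pm1$. Hence $Q_{F'}\equiv\pm\gamma Q_F\pmod A$, so $F'$ is determined by $F$, $\gamma$ and a sign. This proves \eqref{tail} for $g_2$, and \eqref{count} and \eqref{density} follow from Theorem~\ref{criterion}.

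\section{The density of number fields (Proofs of Theorems \ref{sqf}--\ref{seven})}

Let $n\in\{3,4,5\}$. We quote the parametrization of rings \cite{DF,H3,H4} and the volumes attached to it. Each $v\in V$ determines a ring of rank $n$ and discriminant $f_n(v)$, compatibly with base change, and each maximal order comes from exactly one orbit. The part of $\FF$ with real algebra $K$ has volume $Z_n/(2\,\#\Aut(K))$ \cite{Da,B4,B5}. For an \'etale $\Q_p$-algebra $K$, the points of $V(\Z_p)$ giving its maximal order form an open and closed set of measure
\begin{equation}\label{local}
\frac1{Z_{n,p}}\cdot\frac{1-1/p}{\Disc_p(K)\,\#\Aut(K)},
\end{equation}
where $Z_{n,p}$ is the Euler factor of $Z_n$ at $p$. This is the volume of a single $p$-adic orbit; see \cite[proof of Lemma 20]{H4} and \cite[\S7]{BSW1}.

\begin{proof}[Proof of Theorem~\ref{fields}]
For $n\ge3$, apply \eqref{count} with $N^m=X$. Take $\Omega$ to be the part of $\FF$ with real algebra in $\Sigma_\infty$, and $S_p$ to be the set of points giving the maximal order of an algebra in $\Sigma_p$. These sets are allowed because $\Sigma$ is acceptable and a ring with $p^2\nmid\Disc$ is maximal at $p$. The factors $Z_n$ and $\prod_pZ_{n,p}^{-1}$ cancel, leaving the stated constant.

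For $n=2$, count the discriminants themselves: take $f(v)=v$ on $\Z$, $\Gamma=1$ and $\FF=(-1,1)$, with nonsquares generic. Here \eqref{tail} is immediate. Each real algebra has volume $1$. The set $\Disc(K)\Z_p^{\times2}$ has measure $(1-1/p)/(2\Disc_p(K))$ for odd $p$, and half of that for $p=2$. With the weight $\frac12$, this again gives the stated constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sqf}]
Call an \'etale $\Q_p$-algebra \emph{simply ramified} if it is the product of a ramified quadratic field and an unramified algebra. For odd $p$, we have $p^2\nmid\Disc(K)$ exactly when $K$ is unramified or simply ramified.

At $p=2$, each ramified factor contributes at least $2$ to the valuation of the discriminant. So squarefree means unramified there. An even fundamental discriminant $D$ has valuation at most $3$, so there is just one ramified factor. This factor is wild, because $\Q_2(\sqrt D)$ is ramified. It therefore contributes at least its degree, and so is quadratic. Conversely, a simply ramified algebra has the discriminant of its quadratic factor times a unit congruent to $1$ modulo $4$, which is fundamental at $2$.

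In both families, then, every nontrivial inertia group is generated by a transposition. These groups generate the Galois group by Minkowski's theorem. The Galois group is transitive, so it is $S_n$, and Theorem~\ref{fields} applies.

Unramified algebras of degree $j$ correspond to conjugacy classes in $S_j$, with the centralizers as automorphism groups. So they satisfy $\sum1/\#\Aut(K)=1$. In the same way, the real algebras give $r_2(S_n)/n!$. The simply ramified algebras therefore give
\[
\sum\frac1{\Disc_p(K)\,\#\Aut(K)}=\frac1p.
\]
Indeed, for odd $p$ there are two ramified quadratic fields, each of discriminant $p$. For $p=2$ there are two of discriminant $4$ and four of discriminant $8$. Every Euler factor is thus $1-p^{-2}$, except that in the squarefree case the factor at $2$ is $\frac12$ instead of $\frac34$. This gives both constants.
\end{proof}

Finally, the same sums and \eqref{local} give $\prod_p(1-c_p/p^{2m})=\frac23\zeta(2)^{-1}Z_n^{-1}$ for $f_n$. Together with Section 4, this completes the proof of Theorem~\ref{seven}.

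\end{document}
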